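\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\dleq}{\mathrel{\dot{\le}}}
\newcommand{\Reff}{R_{\mathrm{eff}}}
\newcommand{\Ccs}{\mathsf{C}_{\mathrm{cs}}}
\newcommand{\Ecs}{E_{\mathrm{cs}}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\va}{\bm{a}}
\newcommand{\vs}{\bm{s}}
\newcommand{\vt}{\bm{t}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\vyh}{\hat{\bm{y}}_2}
\newcommand{\Yh}{\hat{Y}_2}
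\newcommand{\cYh}{\hat{\mathcal{Y}}_2}

\title{Short Proofs of Bounds on the Reliability Function\\
of the Discrete Memoryless Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given for Tan's bounds on the reliability function of the
discrete memoryless relay channel. The partial decode-forward exponent is
obtained exactly as stated, with universal decoders, from one counting
inequality that controls both the wrong codewords and the channel noise. The
same inequality, together with a quantizer that never fails, gives a
compress-forward exponent without a covering lemma, binning or joint decoding.
The upper bound follows from H\"older's inequality. Two of the original
statements need correction. The compress-forward exponent is zero as printed,
and the bound becomes false when the sign responsible is reversed; the exponent
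proved here is positive below the compress-forward rate. The upper bound can
fail at rates where it jumps, and is proved here with a left limit.
\end{abstract}

\section{Introduction}

In the relay channel of van der Meulen~\cite{vdM}, a sender with input $X_1$
communicates with a receiver that observes $Y_3$. A relay observes $Y_2$ and
helps by choosing a second input $X_2$ causally. The two basic coding schemes,
partial decode-forward (PDF) and compress-forward (CF), go back to Cover and
El~Gamal~\cite{CEG}. They achieve all rates below
\begin{align}
&\min\{I(X_1X_2;Y_3),\ I(U;Y_2|X_2)+I(X_1;Y_3|UX_2)\},\label{eq:pdfrate}\\
&\min\{I(X_1;\Yh Y_3|X_2),\ I(X_1X_2;Y_3)-I(Y_2;\Yh|X_1X_2Y_3)\},
\label{eq:cfrate}
\end{align}
respectively~\cite[Ch.~16]{EGK}. In \eqref{eq:pdfrate} the law of
$(U,X_1,X_2)$ is arbitrary. In \eqref{eq:cfrate} the inputs are independent and
$\Yh$ is generated from $(X_2,Y_2)$. The capacity of a relay channel $W$ is at
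most the cutset bound
\begin{equation}
\Ccs(W):=\max_{P_{X_1X_2}}\min\{I(X_1X_2;Y_3),\ I(X_1;Y_2Y_3|X_2)\}.
\label{eq:cutset}
\end{equation}
Tan~\cite{Tan} stated an error exponent for each of these three bounds. Our
purpose is to derive such exponents with as little machinery as possible.
Theorems~\ref{thm:pdf}--\ref{thm:ub} below correspond to Theorems~1--3 in the
arXiv text of~\cite{Tan}.

\subsection{Main Contributions}

For PDF, we prove Tan's theorem without change, including the universality of
the decoders. The proof uses twice the fact that the weights
$2^{-n\hat H(\vx|\vs)}$, where $\hat H$ is empirical entropy, have a
polynomially bounded sum. One use bounds the chance that a wrong codeword wins,
and the other averages over the noise. This replaces the joint typicality
lemmas, the sums over reverse channels and the change of measure to an i.i.d.\
ensemble in~\cite{Tan}.

For CF, we give every possible description a random mark and let the relay pick
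the admissible one with the smallest mark. The receiver never decodes the
description or its type. It averages its weights over all descriptions, and the
analysis is then the same as for PDF. The resulting bound implies the printed
one, but we do not claim that the two formulas agree.
Appendix~\ref{app:printed} shows that the printed exponent is identically zero,
and that its evident sign correction is false. Our formula keeps Tan's
min--max--min form and his rate penalties, and it recovers \eqref{eq:cfrate}.

For the upper bound, one application of H\"older's inequality replaces the
decomposition into typical and atypical relay shells. We obtain the inequality
that Tan reaches just before his final appeal to continuity. It gives his
statement at all but countably many rates, and at all positive rates when the
channel has no zero entries. An example shows that exceptions do occur.

\subsection{Related Work}

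Bradford and Laneman~\cite{BL} obtained decode-forward exponents by Gallager's
method. For the PDF exponent and the upper bound, the only earlier proofs that
we know are those of~\cite{Tan}, and our PDF code is the one used there.
Maximum mutual information (MMI) decoding is due to Goppa; see
\cite[Ch.~10]{CK}. The sum of weights above is Shtarkov's~\cite{Sht}. Analyzing
a universal decoder by counting the sequences that it prefers to the true one
is also a known idea~\cite{FL,TJ}.

The closest work on CF is that of Wu and Joudeh~\cite{WJ}. Their exponent for
oblivious relaying is our $\Gamma$ when $X_2$ and $Y_3$ are constant. Their
proof, which also covers mismatched decoders, uses type covering, binning and
intersections of conditional type classes. Letting the test channel depend on
the observed type follows~\cite{KW,Tan}. Our quantizer and the rank estimate
\eqref{eq:rank} are a special case of the Poisson matching method of Li and
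Anantharam~\cite{LA}, which Zhou~\cite{Zhou} has combined with type-dependent
test channels for second-order Wyner--Ziv coding. Weighting a description by
its reciprocal rank is the refinement idea of Liu and Li~\cite{LL}, who used it
for one-shot relaying bounds. We run these two devices on shells, with
empirical entropies in place of information densities, and we prove the little
that is needed from them.

The upper bound is modeled on Haroutunian's bound for channels with
feedback~\cite{Har}. Change of measure by R\'enyi divergence is a standard
tool; see \cite{AM} for error exponents and \cite{FT} for networks.

\subsection{Structure of Paper}

Section~\ref{sec:prelim} contains the notation and two elementary lemmas.
Sections~\ref{sec:pdf}, \ref{sec:cf} and \ref{sec:ub} treat PDF, CF and the
upper bound, each with a statement, remarks and a proof.
Section~\ref{sec:concl} concludes. Appendix~\ref{app:types} proves the facts
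about types. Appendix~\ref{app:printed}, on which none of the three proofs
depends, examines the printed CF exponent.

\section{Preliminaries}\label{sec:prelim}

\subsection{General Notation}

Alphabets are finite, logarithms are binary, $|a|^+:=\max\{a,0\}$ and
$[M]:=\{1,\dots,M\}$. Bold letters are sequences of length $n$, and a tuple of
sequences is regarded as one sequence over the product alphabet. We write
$\hat H(\vx|\vs)$ and $\hat I(\vx\wedge\vy|\vs)$ for the conditional entropy and
mutual information of the joint type; $\vs$ may be absent. The conditional
divergence is $D(V\|W|P):=\sum_xP(x)D(V(\cdot|x)\|W(\cdot|x))$. The relation
$f\dleq f'$ means $f\le c(n+1)^cf'$, where $c$ depends only on the alphabets,
the rates and the number of blocks.

Each function $f(P)$ minimized in the achievability proofs is a continuous
function plus a term $\bbE_P[-\log W]$, so it is lower semicontinuous. By
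compactness, for any sequence of distributions $P_n$,
\begin{equation}
\liminf_{n\to\infty}f(P_n)\ge f(P)\quad\text{for some limit point $P$ of $(P_n)$.}
\label{eq:lsc}
\end{equation}

\subsection{The Method of Types}

Define the \emph{weight}
\[
g(\vx|\vs):=2^{-n\hat H(\vx|\vs)},
\]
and let the \emph{shell} $\cT(\vx|\vs)$ consist of all $\bar\vx$ such that
$(\vs,\bar\vx)$ and $(\vs,\vx)$ have the same type. The following textbook
facts are proved in Appendix~\ref{app:types}.

\begin{lemma}[Types]\label{lem:types}
\leavevmode
\begin{enumerate}
\item[(a)] $\sum_{\vx}g(\vx|\vs)\dleq1$.
\item[(b)] $1/|\cT(\vx|\vs)|\dleq g(\vx|\vs)$.
\item[(c)] If $(\vx,\vy)$ has type $P\times V$, then
$W^n(\vy|\vx)=g(\vy|\vx)\,2^{-nD(V\|W|P)}$ for every channel $W$.
\end{enumerate}
\end{lemma}

A \emph{test} selects, from a list of codewords, one of largest weight. It
\emph{fails} if a codeword with a wrong index weighs at least as much as the
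transmitted one. The \emph{MMI test} with side information $\vs$ and output
$\vy$ uses the weight $g(\cdot|\vs,\vy)$. On a shell given $\vs$, this amounts
to maximizing $\hat I(\cdot\wedge\vy|\vs)$.

\begin{lemma}[Decoding by Weights]\label{lem:test}
Fix $\vx$, $\vs$ and $\vy$. Suppose that $\vx$ is the transmitted codeword, and
that there are $M\dleq2^{nr}$ wrong codewords, each uniform on $\cT(\vx|\vs)$.
For any fixed positive weight $w$ with $\sum_{\bar\vx}w(\bar\vx)\dleq1$,
\begin{equation}
\bbP(\text{failure})\dleq 2^{nr}g(\vx|\vs)/w(\vx).\label{eq:weight}
\end{equation}
In particular, for the MMI test,
\begin{equation}
\bbP(\text{failure})\dleq 2^{-n|\hat I(\vx\wedge\vy|\vs)-r|^+}.\label{eq:mmi}
\end{equation}
\end{lemma}

\begin{proof}
At most $\sum_{\bar\vx}w(\bar\vx)/w(\vx)$ sequences have weight $w(\vx)$ or
more. The union bound and Lemma~\ref{lem:types}(b) give \eqref{eq:weight}. By
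Lemma~\ref{lem:types}(a) we may take $w=g(\cdot|\vs,\vy)$. Since a probability
is at most one, \eqref{eq:mmi} follows.
\end{proof}

\subsection{The Relay Channel and the Reliability Function}

A relay channel is a stochastic matrix $W(y_2,y_3|x_1,x_2)$, used memorylessly.
A code of length $N$ and rate $R$ has $\lceil2^{NR}\rceil$ equiprobable
messages. The sender's inputs are functions of the message, the relay's $i$-th
input is a function of its first $i-1$ observations, and the receiver estimates
the message from $Y_3^N$. With $P_{\mathrm e}$ the error probability, the
reliability function is
\[
E(R):=\sup\ \liminf_{N\to\infty}-\frac1N\log P_{\mathrm e},
\]
where the supremum is over sequences of codes of rate $R$.

\subsection{Block-Markov Coding}\label{sec:block}

Both schemes send $b-1$ submessages of rate $R$ in $b$ blocks, so the effective
rate is $\Reff:=(b-1)R/b$. The case $b=1$ is trivial. Given $N$, we use blocks
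of length $n=\lfloor N/b\rfloor$ and ignore the remaining symbols. An
\emph{index of rate $r$} takes $\lceil2^{(n+1)r}\rceil$ values, which provides
at least $2^{N\Reff}$ messages. Our error bounds hold for each message, on
average over a random code. We may therefore discard surplus messages and then
fix a code.

Each scheme makes at most $3b$ tests. In the \emph{ideal system}, the relay and
the receiver use the correct value of every index in place of their earlier
estimate of it. Run the real and the ideal system with the same code and the
same channel noise. They agree until a test fails, so a real error implies a
failure in the ideal system. Hence, to prove $E(\Reff)\ge e/b$, it suffices to
show that each test in the ideal system fails with probability at most
$2^{-n(e-o(1))}$.

\section{Partial Decode-Forward (PDF)}\label{sec:pdf}

\subsection{The Random Coding Exponent}

\begin{theorem}[Partial Decode-Forward]\label{thm:pdf}
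Fix $b\in\mathbb N$, a distribution $Q$ on $\cU\times\cX_1\times\cX_2$, and
$R=R'+R''$ with $R',R''\ge0$. Let $W_{Y_2|UX_2}$, $W_{Y_3|UX_2}$ and
$W_{Y_3|UX_1X_2}$ be the channels induced by $Q\times W$. Then
\[
E(\Reff)\ge\frac1b\min\{F(R'),\,G(R'),\,\tilde G(R'')\},
\]
where, with the mutual informations computed from $Q$ and $V$,
\begin{align*}
F(R')&:=\min_{V:\,\cU\times\cX_2\to\cY_2}
D(V\|W_{Y_2|UX_2}|Q_{UX_2})+|I(U;Y_2|X_2)-R'|^+,\\
G(R')&:=\min_{V:\,\cU\times\cX_2\to\cY_3}
D(V\|W_{Y_3|UX_2}|Q_{UX_2})+|I(UX_2;Y_3)-R'|^+,\\
\tilde G(R'')&:=\min_{V:\,\cU\times\cX_1\times\cX_2\to\cY_3}
D(V\|W_{Y_3|UX_1X_2}|Q)+|I(X_1;Y_3|UX_2)-R''|^+.
\end{align*}
The decoding rules of the relay and the receiver do not depend on $W$.
\end{theorem}

\subsection{Remarks on the PDF Exponent}

\begin{enumerate}
\item All three exponents have the form
\begin{equation}
\min_V\ D(V\|W_{Y|SX}|Q_{SX})+|I(X;Y|S)-r|^+\label{eq:common}
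\end{equation}
for suitable $(X,S,Y,r)$, so one calculation covers them.
\item The induced channels play no part in the probability estimate. We keep
the joint type of all five sequences and drop the unwanted variables at the
end, by data processing for a single letter.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:pdf}}

\begin{proof}
\textbf{Code.} Take types $Q_n\to Q$. Let $k,l$ be indices of rate $R'$ and $m$
an index of rate $R''$. Draw the codewords $\vx_2(k)$, then $\vu(k,l)$, then
$\vx_1(k,l,m)$. Each is drawn independently and uniformly from the sequences
that form, with its predecessors, the corresponding marginal of $Q_n$. The
message is $(l_j,m_j)_{j=1}^{b-1}$, and $l_0=l_b=m_b=1$. In block $j$ put
$(k,l,m)=(l_{j-1},l_j,m_j)$. The sender transmits $\vx_1(k,l,m)$, and the relay
transmits $\vx_2(k)$ using its estimate of $k$. There are three MMI tests.
\begin{center}
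\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
Node and blocks & Knows & Finds & Codeword $X$ & Side inf.\ $S$ & $Y$ & $r$ &
\eqref{eq:common}\\ \hline
Relay, $1,\dots,b-1$ & $k$ & $l$ & $U$ & $X_2$ & $Y_2$ & $R'$ & $F$\\
Receiver, $b,\dots,2$ & $l$ & $k$ & $(U,X_2)$ & none & $Y_3$ & $R'$ & $G$\\
Receiver, $1,\dots,b-1$ & $k,l$ & $m$ & $X_1$ & $(U,X_2)$ & $Y_3$ & $R''$ &
$\tilde G$\\ \hline
\end{tabular}
\end{center}

\textbf{Error probability.} Fix a test and a block of the ideal system. Let
$\va=(\vu,\vx_1,\vx_2)$ be the transmitted triple and $\vz=(\vy_2,\vy_3)$ the
output. Given $(\va,\vz)$, each wrong codeword is uniform on the shell of the
true codeword given the side information. Thus \eqref{eq:mmi} applies. Put
\[
f(P):=D(P_{Y_2Y_3|UX_1X_2}\|W|P_{UX_1X_2})+|I_P(X;Y|S)-r|^+,
\]
and let $P_n$ minimize $f$ among the joint types with marginal $Q_n$. Write
$P_{\va\vz}$ for the type of $(\va,\vz)$. By \eqref{eq:mmi} and
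Lemma~\ref{lem:types}(c), and then by Lemma~\ref{lem:types}(a),
\[
\bbP(\text{failure}\mid\va)\dleq\sum_{\vz}g(\vz|\va)\,2^{-nf(P_{\va\vz})}
\dleq2^{-nf(P_n)}.
\]
By \eqref{eq:lsc}, $\liminf f(P_n)\ge f(P)$ for some $P$ with marginal $Q$. The
divergence in $f(P)$ is $D(P\|Q\times W)$. Keeping only the variables $(S,X,Y)$
shows that it is at least $D(P_{Y|SX}\|W_{Y|SX}|Q_{SX})$. Hence $f(P)$ is at
least \eqref{eq:common}.
\end{proof}

\section{Compress-Forward (CF)}\label{sec:cf}

\subsection{Basic Definitions}

Fix input distributions $Q_{X_1},Q_{X_2}$, an alphabet $\cYh$ and rates
$R,R_2\ge0$. For a distribution $P$ of $(X_1,X_2,Y_2,\Yh,Y_3)$, define
\begin{align*}
\Delta(P)&:=I(X_1;X_2)+D(P_{Y_2Y_3|X_1X_2}\|W|P_{X_1X_2})+I(\Yh;X_1Y_3|X_2Y_2),\\
\lambda(P)&:=|I(\Yh;Y_2|X_2)-I(\Yh;Y_3|X_2)-R_2|^+,\\
\psi(P)&:=|I(X_1;X_2\Yh Y_3)-R-\lambda(P)|^+,
\end{align*}
with all informations computed under $P$. Given $Q_{Y_2|X_2}$ and a test
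channel $T:\cX_2\times\cY_2\to\cYh$, let $\cP(Q_{Y_2|X_2},T)$ be the set of $P$
with marginals $Q_{X_1}$ and $Q_{X_2}\times Q_{Y_2|X_2}\times T$. On this set,
the chain rule gives
\begin{equation}
\Delta(P)=D(P\|Q_{X_1}\times Q_{X_2}\times W\times T).\label{eq:Delta}
\end{equation}
Finally, let $W_{Y_2|X_2}$ and $W_{Y_3|X_2}$ be the marginals of $W$ averaged
over $X_1\sim Q_{X_1}$.

\subsection{The Compress-Forward Exponent}

\begin{theorem}[Compress-Forward]\label{thm:cf}
For every $b\in\mathbb N$,
\[
E(\Reff)\ge\frac1b\min\{G_1,\Gamma\},
\]
where
\begin{align*}
G_1&:=\min_{V:\,\cX_2\to\cY_3}D(V\|W_{Y_3|X_2}|Q_{X_2})+|I(Q_{X_2},V)-R_2|^+,\\
\Gamma&:=\inf_{Q_{Y_2|X_2}}\ \sup_T\ \min_{P\in\cP(Q_{Y_2|X_2},T)}
\Delta(P)+\psi(P).
\end{align*}
\end{theorem}

\subsection{Remarks on the CF Exponent}

\begin{enumerate}
\item Tan's Theorem~2 has the same $G_1$, and a quantity $G_2$ in place of
$\Gamma$. Since $G_2=0\le\Gamma$ by Proposition~\ref{prop:printed},
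Theorem~\ref{thm:cf} implies it.

\item Tan's two rate penalties, written for a general $P$, are
\begin{equation}
\begin{aligned}
\psi_1&=|I(X_1;\Yh Y_3|X_2)-R|^+,\\
\psi_2&=\big|\psi_1+I(\Yh;Y_3|X_2)-|I(\Yh;Y_2|X_2)-R_2|^+\big|^+.
\end{aligned}\label{eq:psi12}
\end{equation}
Treating $\lambda=0$ and $\lambda>0$ separately gives
$\min\{\psi_1,\psi_2\}=|I(X_1;\Yh Y_3|X_2)-R-\lambda|^+\le\psi$. So nothing is
lost in the penalties. The correction consists in evaluating them at the type
that actually occurs, and in measuring the cost \eqref{eq:Delta} of that type
against the true channel.

\item The exponent recovers \eqref{eq:cfrate}. Fix $T$ and let
$P^*=Q_{X_1}\times Q_{X_2}\times W\times T$. By \eqref{eq:Delta},
$\Gamma\ge\min_P[D(P\|P^*)+\psi(P)]$, which is positive if $\psi(P^*)>0$. Also
$G_1>0$ if $R_2<I(X_2;Y_3)$. Under $P^*$, the Markov chain
$\Yh-(X_2,Y_2)-(X_1,Y_3)$ gives
\begin{multline*}
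I(X_1;\Yh Y_3|X_2)-I(\Yh;Y_2|X_2)+I(\Yh;Y_3|X_2)+I(X_2;Y_3)\\
=I(X_1X_2;Y_3)-I(Y_2;\Yh|X_1X_2Y_3).
\end{multline*}
Thus, provided $I(X_2;Y_3)>0$, both exponents are positive for every $R$ below
\eqref{eq:cfrate} when $R_2$ is slightly less than $I(X_2;Y_3)$.

\item The receiver below uses neither $W$ nor the test channels.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:cf}}

\begin{proof}
\textbf{Code.} Take types $Q_{1,n}\to Q_{X_1}$ and $Q_{2,n}\to Q_{X_2}$. For
each type $A$ on $\cX_2\times\cY_2$ with marginal $Q_{2,n}$, choose an extension
$A^+$ to a type on $\cX_2\times\cY_2\times\cYh$ that maximizes
\begin{equation}
\min\{\Delta(P)+\psi(P):\ P\text{ is a joint type with marginals }Q_{1,n}
\text{ and }A^+\}.\label{eq:game}
\end{equation}
Let $\gamma_n$ be the smallest of these maxima as $A$ varies.

Let $m$ be an index of rate $R$, and let $l\in[L]$ be an index of rate $R_2$.
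For each block, draw afresh and independently codewords $\vx_1(m)$ and
$\vx_2(l)$, uniform on the type classes of $Q_{1,n}$ and $Q_{2,n}$. Draw also a
\emph{mark} $Z(\vv,l)$, uniform on $[0,1]$, for every
$(\vv,l)\in\cYh^n\times[L]$. The sender transmits $\vx_1(m_j)$ in block $j$,
with $m_b=1$. The relay uses index $1$ in the first block.

Suppose that in some block the relay has sent $\vx_2$ and received $\vy_2$,
with joint type $A$. Let $\cC$ be the shell of all $\vv$ such that
$(\vx_2,\vy_2,\vv)$ has type $A^+$. The relay finds the pair
$(\vyh,l)\in\cC\times[L]$ with the smallest mark, and uses the index $l$ in the
next block.

The receiver first finds the relay's index in each of the blocks $2,\dots,b$ by
an MMI test. For each block $j<b$ it then has $\vx_2$, $\vy_3$ and $l$. It sorts
all $\vv\in\cYh^n$ by increasing $Z(\vv,l)/g(\vv|\vx_2,\vy_3)$, calls the
position of $\vv$ its rank $\rho(\vv)$, and finds $m_j$ by the test with weight
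\[
w(\vx):=\sum_{\vv}\frac{g(\vx|\vx_2,\vv,\vy_3)}{\rho(\vv)}.
\]

\textbf{Law of one block.} Consider a block of the ideal system, and let
$\vt=(\vx_1,\vx_2,\vy_2,\vyh,\vy_3)$ have type $P_{\vt}$. The index used by the
relay is independent of this block's codewords and marks, so we may fix it.
Given the other four sequences, $\vyh$ is uniform on $\cC$ by symmetry.
Lemma~\ref{lem:types}(b) and (c) give
\begin{equation}
\bbP(\vt)\dleq g(\vx_1)\,g(\vx_2)\,W^n(\vy_2,\vy_3|\vx_1,\vx_2)\,
g(\vyh|\vx_2,\vy_2)=g(\vt)\,2^{-n\Delta(P_{\vt})}.\label{eq:law}
\end{equation}

\textbf{Index test.} By \eqref{eq:mmi}, \eqref{eq:law} and
Lemma~\ref{lem:types}(a), this test fails with probability
$\dleq2^{-nf(P_n)}$, where $P_n$ minimizes
$f(P):=\Delta(P)+|I(X_2;Y_3)-R_2|^+$ among the types that occur. Any limit
point $P$ has marginals $Q_{X_1}$ and $Q_{X_2}$, so data processing gives
$\Delta(P)\ge D(P_{Y_3|X_2}\|W_{Y_3|X_2}|Q_{X_2})$. By \eqref{eq:lsc},
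$\liminf f(P_n)\ge G_1$.

\textbf{Message test.} Condition on $\vt$, on $l$ and on the winning mark
$z=Z(\vyh,l)$. Every other mark is then uniform on $[z,1]$ or on $[0,1]$, so it
is below any $\tau\ge0$ with probability at most $\tau$. Hence $\vv$ precedes
$\vyh$ with probability at most
$z\,g(\vv|\vx_2,\vy_3)/g(\vyh|\vx_2,\vy_3)$. The minimum $z$ is independent of
where it is attained, and its mean is $1/(L|\cC|+1)$. Summing over $\vv$ and
using Lemma~\ref{lem:types}(a) and (b), we get
\begin{equation}
\bbE[\rho(\vyh)\mid\vt]\dleq1+\frac{g(\vyh|\vx_2,\vy_2)}{L\,g(\vyh|\vx_2,\vy_3)}
\dleq2^{n\lambda(P_{\vt})}.\label{eq:rank}
\end{equation}
Now condition on $\vt$ and all the marks. This fixes $w$ and leaves each wrong
codeword uniform on its type class. Moreover,
\[
\sum_{\vx}w(\vx)\dleq\sum_{i=1}^{|\cYh|^n}\frac1i\dleq1,\qquad
w(\vx_1)\ge\frac{g(\vx_1|\vx_2,\vyh,\vy_3)}{\rho(\vyh)}.
\]
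By \eqref{eq:weight}, the test fails with probability
$\dleq\rho(\vyh)\,2^{-n[\hat I(\vx_1\wedge\vx_2,\vyh,\vy_3)-R]}$. Average over
the marks using \eqref{eq:rank}, and cap the result at one. This gives
$\bbP(\text{failure}\mid\vt)\dleq2^{-n\psi(P_{\vt})}$. Every $\vt$ that occurs
has $\Delta(P_{\vt})+\psi(P_{\vt})\ge\gamma_n$. So \eqref{eq:law} and
Lemma~\ref{lem:types}(a) yield $\bbP(\text{failure})\dleq2^{-n\gamma_n}$.

\textbf{Limit.} Pass to a subsequence on which $\gamma_n$ tends to its lower
limit $\gamma$ and the types $A_n$ attaining $\gamma_n$ converge, say to
$Q_{X_2}\times Q_{Y_2|X_2}$. Fix any $T$. Rounding $A_n\times T$ gives
extensions $A_n'$ of $A_n$ that converge to
$Q_{X_2}\times Q_{Y_2|X_2}\times T$. Since $A_n^+$ maximizes \eqref{eq:game},
we have $\gamma_n\ge\Delta(P_n)+\psi(P_n)$ for some $P_n$ with marginals
$Q_{1,n}$ and $A_n'$. By \eqref{eq:lsc}, $\gamma\ge\Delta(P)+\psi(P)$ for some
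$P\in\cP(Q_{Y_2|X_2},T)$. As $T$ was arbitrary, $\gamma\ge\Gamma$.
\end{proof}

\section{An Upper Bound on the Reliability Function}\label{sec:ub}

\subsection{The Upper Bound}

Write $x=(x_1,x_2)$ and $y=(y_2,y_3)$. For a relay channel $V$ on the same
alphabets as $W$, let
\[
d(V):=\max_PD(V\|W|P)=\max_xD(V(\cdot|x)\|W(\cdot|x)),\qquad
\Ecs(R):=\min_{V:\,\Ccs(V)\le R}d(V).
\]

\begin{theorem}[Upper Bound]\label{thm:ub}
For every $R>0$,
\begin{equation}
E(R)\le\inf_{V:\,\Ccs(V)<R}d(V)=\lim_{\delta\downarrow0}\Ecs(R-\delta).
\label{eq:ub}
\end{equation}
In particular, $E(R)\le\Ecs(R)$ wherever $\Ecs$ is left-continuous. This is so
at every $R>0$ if some output $y^*$ has $W(y^*|x)>0$ for all $x$.
\end{theorem}

\subsection{Remarks on the Upper Bound}

\begin{enumerate}
\item The function $\Ecs$ is monotone, so it has at most countably many jumps.
\item Tan removes the limit in \eqref{eq:ub} by asserting that $\Ecs$ is
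continuous. This can fail, and so can the resulting bound. Let
$Y_3=X_1\in\{0,1\}$, with a trivial relay. Then $\Ecs(1)=0$, by taking $V=W$.
However, uncoded transmission makes no errors, so $E(1)=\infty$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:ub}}

\begin{proof}
Fix $V$ with $\Ccs(V)<R$ and $d(V)<\infty$, and take any code of length $N$ and
rate $R$, with error event $\cE$. The cutset converse
\cite{CEG}, \cite[Thm.~16.1]{EGK} states that, over $V$, the message has mutual
information at most $N\Ccs(V)$ with $Y_3^N$. By Fano's inequality,
$(1-\bbP_V(\cE))NR\le1+N\Ccs(V)$. So $\bbP_V(\cE)\ge\eta$ for some $\eta>0$ and
all large $N$.

For $s>0$, put
\[
\Lambda:=\prod_{i=1}^N\frac{V(Y_i|X_i)}{W(Y_i|X_i)},\qquad
\theta(s):=\max_x\sum_{y:\,V(y|x)>0}V(y|x)^{1+s}\,W(y|x)^{-s},
\]
where $X_i$ and $Y_i$ are the input and output pairs at time $i$. Each $X_i$ is
a function of the message and the past outputs. Therefore
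$\bbE_V[\mathbf 1_{\cE}/\Lambda]\le\bbP_W(\cE)$, and conditioning on the past
one step at a time gives $\bbE_V[\Lambda^s]\le\theta(s)^N$. By H\"older's
inequality,
\[
\eta^{1+s}\le\bbP_V(\cE)^{1+s}
\le\big(\bbE_V[\mathbf 1_{\cE}/\Lambda]\big)^s\,\bbE_V[\Lambda^s]
\le\bbP_W(\cE)^s\,\theta(s)^N.
\]
Thus $E(R)\le s^{-1}\log\theta(s)$, which tends to $d(V)$ as $s\downarrow0$.
This proves \eqref{eq:ub}.

For the last claim, let $\Ccs(V)\le R$ and $d(V)<\infty$. Let $V_t$ output
$y^*$ with probability $t\in(0,1)$ and otherwise act as $V$. Both informations
in \eqref{eq:cutset} are convex in the channel and vanish for a constant
output, so $\Ccs(V_t)\le(1-t)R<R$. Also $d(V_t)\to d(V)$ as $t\downarrow0$,
because $V_t$ vanishes wherever $W$ does.
\end{proof}

\section{Conclusion and Future Work}\label{sec:concl}

Both achievable exponents come from one principle: a decoder whose weights have
a polynomially bounded sum is unlikely to prefer a random codeword to a heavy
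one. Compression at the relay costs only the expected rank of the true
description. The upper bound needs no types at all. We have not determined
whether $\Gamma$ is exact for its ensemble, or whether $\cYh$ can be bounded in
size without loss. It would also be of interest to extend the argument to
several relays.

\appendices

\section{Proof of Lemma~\ref{lem:types}}\label{app:types}

Part (c) follows by grouping equal factors of $W^n(\vy|\vx)$. It shows that
$g(\vx|\vs)=V^n(\vx|\vs)$ when $V$ is the conditional type of $\vx$ given
$\vs$. So the sum in (a) is at most $\sum_V\sum_{\vx}V^n(\vx|\vs)$. This is the
number of conditional types, which is polynomial in $n$. For (b), the size of a
shell is a product of multinomial coefficients, one for each letter of the
alphabet of $\vs$. Apply $(k/\mathrm e)^k\le k!$ to the numerators and
$k!\le\mathrm e(k+1)(k/\mathrm e)^k$ to the denominators. \qed

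\section{The Compress-Forward Exponent as Printed}\label{app:printed}

We first restate the quantity $G_2$ of \cite[Thm.~2]{Tan}. Given $Q_{Y_2|X_2}$
and $T$, let
\[
\bar W(\hat y_2,y_3|x_1,x_2):=\sum_{y_2}Q_{Y_2|X_2}(y_2|x_2)\,
T(\hat y_2|x_2,y_2)\,W(y_3|x_1,x_2,y_2).
\]
Its $\Yh$-marginal $Q_{\Yh|X_2}$ does not depend on $x_1$. For
$V:\cX_1\times\cX_2\times\cYh\to\cY_3$, Tan's metric, a divergence plus an
entropy, equals
\[
\alpha(V)=\bbE\big[-\log\bar W(Y_3|X_1,X_2,\Yh)\big]
\quad\text{under }Q_{X_1}\times Q_{X_2}\times Q_{\Yh|X_2}\times V.
\]
(Using the joint kernel of $(\Yh,Y_3)$ inside the logarithm only adds a
constant.) Put $\cK:=\{V:\alpha(V)\ge\alpha(\bar W)\}$, where $\bar W$ stands
for its conditional law of $Y_3$. Then
\[
G_2:=\min_{Q_{Y_2|X_2}}\Big\{D(Q_{Y_2|X_2}\|W_{Y_2|X_2}|Q_{X_2})
+\max_TJ\Big\},
\]
\[
J:=\min_P\Big\{D(P_{\Yh Y_3|X_1X_2}\|\bar W|Q_{X_1}\times Q_{X_2})
+\min_{\tilde Q_{Y_2|X_2}}\ \min_{V\in\cK}\ \min\{\psi_1,\psi_2\}\Big\}.
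\]
Here $P$ ranges over the laws of $(X_1,X_2,\Yh,Y_3)$ consistent with $Q_{X_1}$,
$Q_{X_2}$ and $Q_{\Yh|X_2}$. The penalties \eqref{eq:psi12} are evaluated under
$Q_{X_1}\times Q_{X_2}\times\tilde Q_{Y_2|X_2}\times T\times V$.

Since $\alpha$ is a negative log-likelihood, the inequality in $\cK$ was
presumably meant to be reversed. One might also wish to compare $V$ with the
realized channel $P$. Neither change gives a valid bound.

\begin{proposition}\label{prop:printed}
\leavevmode
\begin{enumerate}
\item[(a)] $G_2=0$ for every channel and every choice of the parameters.
\item[(b)] If $\cK$ is replaced by $\{V:\alpha(V)\le\alpha(\bar W)\}$, or by
$\{V:\alpha(V)\le\alpha(P_{Y_3|X_1X_2\Yh})\}$, then the inequality
$E(\Reff)\ge\frac1b\min\{G_1,G_2\}$ fails for some channel.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $Q_{Y_2|X_2}=\tilde Q_{Y_2|X_2}=W_{Y_2|X_2}$, any $T$, and
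$P=Q_{X_1}\times Q_{X_2}\times\bar W$. Both divergences vanish. Let
\[
V(y_3|x_1,x_2,\hat y_2):=\sum_{x_1'}Q_{X_1}(x_1')\,
\bar W(y_3|x_1',x_2,\hat y_2).
\]
Under $V$, the input $X_1$ is independent of $(X_2,\Yh,Y_3)$, so $\psi_1=0$.
Jensen's inequality, applied to the average over $X_1$, gives
\[
\alpha(V)\ge H_P(Y_3|X_2\Yh)\ge H_P(Y_3|X_1X_2\Yh)=\alpha(\bar W).
\]
So $V\in\cK$, and $J=0$ for every $T$.

(b) Let $\cX_1=\cY_2=\{0,1,2\}$ and $\cX_2=\{0,1\}$. With probability $0.9$,
let $Y_2=X_1$ and let $Y_3$ be an erasure. Otherwise, let $Y_2$ be uniform on
the other two letters and let $Y_3=(X_1,X_2)$. The cutset bound is at most
$0.1\log6<1/2$, so $E(1/2)=0$.

Take $b=2$, $R=1$, $R_2=0$, uniform inputs and $|\cYh|=1$. Then $\Reff=1/2$,
and $G_1>0$ because $I(X_2;Y_3)=0.1$. Also
$\psi_1=\psi_2=|I(X_1;Y_3|X_2)-1|^+$. The channel $\bar W$ erases $(x_1,x_2)$
with probability $Q_{Y_2|X_2}(x_1|x_2)$ and otherwise reveals it.

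Suppose that the modified $G_2$ is zero. Then both divergences and the penalty
tend to zero along some feasible sequence. The first divergence forces
$Q_{Y_2|X_2}\to1/3$, and the second forces $P_{Y_3|X_1X_2}$ to approach
$\bar W$ with the same support. Either threshold is therefore
$\log\frac32+\frac13+o(1)$. Since $\alpha(V)$ is finite, $V$ either erases or
reveals its input. If its overall erasure probability is $p$, then
$\alpha(V)=\log\frac32+p+o(1)$, so $p\le\frac13+o(1)$. Consequently
\[
I(X_1;Y_3|X_2)\ge(1-p)\log3\ge\tfrac23\log3-o(1).
\]
As $\frac23\log3>1$, the penalty does not tend to zero, a contradiction. Thus
$\min\{G_1,G_2\}>0=E(\Reff)$.
\end{proof}

The source of the failure is that $\bar W$ generates $Y_2$ independently of
$X_1$. Given its conditional type, $\vy_2$ is indeed uniform on a shell of
$\vx_2$, but it need not remain so once $\vx_1$ is also given.
Equation~\eqref{eq:law} retains this dependence.

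\end{document}
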